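\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\begin{document}
\title{The Covering Radius of the Clifford Hierarchy\\ on Many Qudits}
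\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every prime $p$ the closed Clifford hierarchy on $n$
qudits of dimension $p$ has covering radius $\pi/2-e^{-\Theta(n)}$.
More precisely, the minimum all-level Clifford fidelity lies between
$1/(2p^n)$ and $Ce^{-n/27}$, with $C$ an absolute constant, and almost
every unitary obeys the upper bound. For one qudit the minimum has order
$1/p$. For one qubit we sharpen the value $5/6$ of Teixeira and Meyer to
an exact formula at every level $k\geq3$, and show that all these levels
have the same $192$ deep holes. The many-qudit theorem uses no
classification of hierarchy gates. It comes from two arithmetic facts:
the $p$-adic elementary divisors of a hierarchy gate have Gaussian tails,
uniformly in the level, and this forces the space of polynomial functions
on the hierarchy to be small.
\end{abstract}

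\section{Introduction}

Gottesman and Chuang introduced the Clifford hierarchy
$\Cl_1\subset\Cl_2\subset\cdots$ to describe the gates that can be
performed by repeated teleportation \cite{GC}. Each level is finite up to
phase, but there are infinitely many levels, and their union contains a
dense set of diagonal unitaries \cite{CGK}. We ask how well this union
approximates an arbitrary gate.

Fix a prime $p$ and put $d=p^n$. Following \cite{BGJ,Bao,TM}, the
degree-$k$ and all-level Clifford fidelities of $U\in\U(d)$ are
\[
    F_k(U):=\max_{V\in\Cl_k}\left|\frac1d\Tr(V^\dagger U)\right|^2,
    \qquad
    F_\infty(U):=\sup_{k\geq1}F_k(U).
\]
In the projective metric $\arccos|d^{-1}\Tr(V^\dagger U)|$, whose diameter
is $\pi/2$, the closure of the hierarchy has covering radius
\[
    \rho_{p,n}=\arccos\sqrt{f_{p,n}},
    \qquad
    f_{p,n}:=\min_{U\in\U(d)}F_\infty(U).
\]
Teixeira and Meyer \cite{TM} proved that $f_{2,1}=5/6$, found the $192$
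minimizers in $\SU(2)$, and raised the covering problem in higher
dimensions. Our main result treats every prime and every number of qudits.

\begin{theorem}[Covering radius on $n$ qudits]\label{thm:main}
There is an absolute constant $C$ such that, for every prime $p$ and every
$n\geq1$,
\[
    \frac{d+1}{2d^2}\leq f_{p,n}\leq Ce^{-n/27}.
\]
A Haar-random $U\in\U(d)$ satisfies $F_\infty(U)\leq Ce^{-n/27}$ with
probability at least $1-e^{-d}$. In particular, for fixed $p$,
\[
    \rho_{p,n}=\frac\pi2-e^{-\Theta(n)}\qquad(n\to\infty).
\]
\end{theorem}

Thus a typical unitary is almost orthogonal to all gates of all levels at
once. For qubits the upper bound is at most $Cd^{-1/19}$. The two
exponents in the theorem do not match, and $C$ is large, so the upper
bound carries information only for large $n$. When $n=1$ we can say more.

\begin{theorem}[One qudit]\label{thm:qudit}
As $p\to\infty$ through the primes,
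\[
    \frac1{2p}<f_{p,1}\leq\frac{\pi}{4p}
       +O\!\left(\frac{\sqrt{\ln p}}{p^{3/2}}\right).
\]
Hence $\rho_{p,1}=\pi/2-\Theta(p^{-1/2})$.
\end{theorem}

\begin{theorem}[Every level of one qubit]\label{thm:qubit}
Let $\Delta_k(\phi)$ be the distance from $\phi$ to $2^{-k}\pi\Z$. For
every $k\geq3$,
\[
    \min_{U\in\SU(2)}F_k(U)
      =\frac56\cos^2\Delta_k\!\left(\arctan\frac13\right).
\]
The minimizers do not depend on $k$. They are the $192$ minimizers of
$F_\infty$.
\end{theorem}

For example, levels three and four both give $(10+7\sqrt2)/24$. The
covering radius of \cite{TM} is the limit $k\to\infty$. The omitted level
$k=2$ is the classical problem of the largest disorientation of two cubes
\cite{Handscomb}.

The argument in \cite{TM} starts from an explicit list of hierarchy gates.
Such a list is available for one qudit, where every hierarchy gate is
semi-Clifford: it equals $C_1DC_2$ with $C_1,C_2$ Clifford and $D$
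diagonal \cite{ZCC,dSL1}. For qubits, Zeng, Chen, and Chuang conjectured
that the same holds for all $n$ once $D$ is allowed to be monomial
\cite{ZCC}. This is true through level four \cite{BS,MSD,WZ} and on at most
three qubits \cite{WZ}, but de Silva and Lautsch have disproved it at level
five \cite{dSL2}. A union bound does not fill the gap. The estimate
$|\Cl_k|\leq4^n|\Cl_{k-1}|^{2n}$ for qubit gates modulo phase \cite{WZ} is
useful only for $k=O(n/\log n)$. We know of no earlier upper bound on
$f_{p,n}$ that tends to zero with $n$.

The closest work in method is that of Wang and Zhang \cite{WZ}. They show
that qubit hierarchy gates are projectively defined over dyadic cyclotomic
fields, and they use Galois descent to study three and four qubits.
Section~\ref{sec:arith} collects elementary facts of the same kind. We
prove them for all $p$ and claim no novelty for their qubit case.

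The proof of Theorem~\ref{thm:main} then has two steps. The first is
local at $p$. If all conjugates $UPU^{-1}$ of Pauli operators move the
standard $p$-adic lattice $\Lambda$ only a little, then $U^{-1}\Lambda$ is
close to a Pauli-invariant lattice. The distance contracts by a factor
$1/\sqrt2$, as in Jung's theorem and the Bruhat--Tits fixed-point argument
\cite{BT}. Invariant lattices are within $O(\sqrt n)$ of a multiple of
$\Lambda$ in most directions, so the errors over all levels form a
geometric series. The second step is global. We use the determinant method
of Bombieri--Pila and Heath-Brown \cite{BP,HB} to bound the number of
independent polynomials on the hierarchy. The bound does not involve the
degree of the field of definition, and this is what makes it uniform in
the level.

\section{Hierarchy gates have small denominators}
\label{sec:arith}

Let $\omega=e^{2\pi i/p}$. For $a,b,x\in\F_p^n$ put
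$X^a|x\rangle=|x+a\rangle$ and $Z^b|x\rangle=\omega^{b\cdot x}|x\rangle$.
The matrices $\omega^cX^aZ^b$ form a finite group $\Pa$ that spans
$M_d(\C)$. They have determinant $\pm1$, and they are rational when $p=2$.
The hierarchy is defined by
\[
    \Cl_1=\U(1)\Pa,\qquad
    \Cl_{k+1}=\{U\in\U(d):U\Pa U^{-1}\subset\Cl_k\}.
\]
To remove the phase, set
\[
    \Sh_k:=\{U\in\Cl_k:\det U=\pm1\},\qquad \Sh:=\bigcup_{k\geq1}\Sh_k .
\]
If $U\in\Sh_{k+1}$ and $P\in\Pa$, then $UPU^{-1}\in\Sh_k$. We write
$A\doteq B$ when $A$ and $B$ agree up to a nonzero scalar. Field
automorphisms act on matrices entrywise.

\begin{lemma}[Galois conjugates]\label{lem:galois}
Each $\Sh_k$ is finite and is preserved by every automorphism of $\C$.
Hence the entries of a gate in $\Sh$ are algebraic, and all its Galois
conjugates are unitary.
\end{lemma}

\begin{proof}
The set $\Sh_1=\{\zeta P:\zeta^{2d}=1,\ P\in\Pa\}$ has both properties.
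Suppose $\Sh_k$ does. A gate $U\in\Sh_{k+1}$ is determined, up to a
$2d$-th root of unity, by the map $P\mapsto UPU^{-1}$ from $\Pa$ to
$\Sh_k$. So $\Sh_{k+1}$ is finite.

An automorphism $\sigma$ permutes $\Pa$, so $V=\sigma(U)$ conjugates $\Pa$
into $\Sh_k$. Since every $VPV^{-1}$ is unitary, $V^\dagger V$ commutes
with $\Pa$ and is a positive scalar. Its determinant is $1$, so $V$ is
unitary and lies in $\Sh_{k+1}$. Finally, a complex number with finitely
many images under automorphisms is algebraic.
\end{proof}

The next lemma says that complex conjugation of a hierarchy gate can be
carried out without changing a given $p$-adic valuation.

\begin{lemma}[Conjugation at $p$]\label{lem:conj}
Let $v$ be a valuation of $\overline\Q$ above $p$, and let $U\in\Sh$.
There are an automorphism $\tau$ of $\overline\Q$ with $v\circ\tau=v$ and
a root of unity $\zeta$ such that $\tau(U)=\zeta\overline U$.
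\end{lemma}

\begin{proof}
The $p$-power cyclotomic polynomials are irreducible over $\Q_p$. Hence
the decomposition group of $v$ contains an element $\tau_0$ that inverts
every root of unity of $p$-power order. It suffices to find a power $\tau$
of $\tau_0$ with $\tau(U)\doteq\overline U$, since determinants then show
that the scalar is a root of unity.

Suppose first that $p=2$. For $P,Q\in\Pa$ define $V_0=UPU^{-1}$ and
$V_{j+1}=V_jQV_j^{-1}$. Then $V_j^2\doteq Q^2\doteq I$, and therefore
$V_{j+1}Q\doteq(V_jQ)^2$. The level of $V_j$ drops at each step until
$V_j\in\Cl_1$, and at that point $(V_jQ)^2\doteq I$. Thus
$(V_0Q)^{2^{j+1}}$ is a scalar matrix of determinant $1$, and the
eigenvalues of $V_0Q$ are roots of unity of $2$-power order. It follows
that $\tau_0$ acts as complex conjugation on all the numbers
$\Tr(UPU^{-1}Q)$. The matrices in $\Pa$ are rational and span $M_d(\C)$,
so $\tau_0(U)$ and $\overline U$ induce the same conjugation. Hence
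$\tau_0(U)\doteq\overline U$.

Now let $p$ be odd, and let $c$ be complex conjugation. The automorphism
$\sigma=c\tau_0$ fixes $\Pa$ pointwise. We claim that
$\sigma^{p^{k-1}}$ fixes every element of $\Sh_k$ up to a scalar. This is
clear for $k=1$. Assume it for $k$, put $\sigma'=\sigma^{p^{k-1}}$, and
take $V\in\Sh_{k+1}$. Then $V^{-1}\sigma'(V)$ commutes with each $P\in\Pa$
up to a scalar. These scalars form a character of $\F_p^{2n}$, and every
such character arises from conjugation by some $Q\in\Pa$. So
$\sigma'(V)\doteq VQ$, and $\sigma'^{\,p}(V)\doteq VQ^p\doteq V$. This
proves the claim.

On $\Sh$ the map $c$ acts as the inverse transpose, so it commutes there
with $\tau_0$. If $U\in\Sh_k$, then because $p^{k-1}$ is odd the claim
gives $\tau_0^{p^{k-1}}(U)\doteq\overline U$.
\end{proof}

For the rest of this section and the next, fix a level $k$, a number field
$K$ containing the entries of all gates in $\Sh_k$, and a finite place $v$
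of $K$. Let $\Oo\subset K$ be its valuation ring and $\varpi$ a
uniformizer. A \emph{lattice} is a free $\Oo$-submodule of $K^d$ of rank
$d$. It is \emph{invariant} if every $P\in\Pa$ preserves it. The standard
lattice $\Lambda=\Oo^d$ is invariant.

When $v$ lies above $p$, we normalize $v(p)=1$ and put
$|x|_v=p^{-v(x)}$. Given lattices $M$ and $N$, choose a basis
$b_1,\ldots,b_d$ of $N$ such that $M=\bigoplus_i\alpha_i\Oo b_i$. We call
the numbers $t_i=-v(\alpha_i)$ the \emph{exponents} of $(M,N)$. The
exponents of a matrix $U$ are those of $(U\Lambda,\Lambda)$. They record
its Smith normal form, and are determined by the least valuations of its
minors of each size. The exponents of $U^{-1}$ are their negatives. Since
$U^{-1}=\overline U^{\,T}$, Lemma~\ref{lem:conj} gives
\begin{equation}\label{eq:symmetric}
    \text{the multiset of exponents of any $U\in\Sh_k$ is symmetric
    about $0$.}
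\end{equation}

\begin{proposition}[Denominators]\label{prop:denominators}
Let $U\in\Sh_k$. If $v\nmid p$, then $U\Lambda=\Lambda$. If $v\mid p$,
then $dU\Lambda\subset\Lambda$.
\end{proposition}

\begin{proof}
We use the identity
\begin{equation}\label{eq:units}
    d\,|y\rangle\langle x|
      =\sum_{b\in\F_p^n}\omega^{-b\cdot x}X^{y-x}Z^b .
\end{equation}
Let $M$ be invariant, and let $\alpha$ have least valuation among all
coordinates of vectors in $M$. Then \eqref{eq:units} gives
$d\alpha\Lambda\subset M\subset\alpha\Lambda$.

We induct on the level. Gates in $\Sh_1$ preserve $\Lambda$. For the
inductive step put $L=U^{-1}\Lambda$, so that
$PL=U^{-1}(UPU^{-1})\Lambda$. If $v\nmid p$, then $L$ is invariant and $d$
is a unit, so $L=\alpha\Lambda$. The determinant shows that $\alpha$ is a
unit.

If $v\mid p$, then $PL\subset d^{-1}L$ for all $P$. For the invariant
lattice $M=\sum_PPL$ we get
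\[
    d^2\alpha\Lambda\subset dM\subset L\subset M\subset\alpha\Lambda .
\]
The exponents of $U$ therefore lie in an interval of length $2n$. By
\eqref{eq:symmetric} they lie in $[-n,n]$.
\end{proof}

\section{The exponents have Gaussian tails}
\label{sec:tails}

In this section $v$ lies above $p$. We show that most exponents of a
hierarchy gate are of size $\sqrt n$ rather than $n$. For lattices $M,N$
with exponents $t_i$, and for $s\in\R$, put
\[
    \nu_s(M,N):=\frac1d\,\#\{i:t_i>s\}.
\]
Rounding $s$ down to the value group $v(K^\times)$ does not change
$\nu_s$. If $s=v(\alpha)$, then $d\,\nu_s(M,N)$ is the least number of
generators of
\[
    M/(M\cap\alpha^{-1}N)\cong(\alpha M+N)/N .
\]
Since $\Oo$ is a principal ideal domain, passing to a submodule or a
quotient cannot increase the number of generators. Suppose that $\alpha M$
lies in $N$ plus the span of $j$ vectors, and $\alpha'N$ lies in $N'$ plus
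the span of $j'$ vectors. Then $\alpha\alpha'M$ lies in $N'$ plus the span
of $j+j'$ vectors. This gives the triangle inequality
\begin{equation}\label{eq:triangle}
    \nu_{s+s'}(M,N')\leq\nu_s(M,N)+\nu_{s'}(N,N')
    \qquad(s,s'\in\R).
\end{equation}

We first locate the invariant lattices. Leading positions reduce this to
concentration in Hamming space. The same device turns monotone expanders
into dimension expanders \cite{DS}.

\begin{lemma}[Invariant lattices]\label{lem:invariant}
For every invariant lattice $M$ there is $\mu\in\R$ such that, for all
$u\geq0$,
\[
    \nu_{u+\mu}(M,\Lambda)\leq e^{-2u^2/n},
    \qquad
    \nu_{u-\mu}(\Lambda,M)\leq e^{-2u^2/n}.
\]
\end{lemma}

\begin{proof}
Let $t_i$ be the exponents of $(M,\Lambda)$. For $s=v(\alpha)$ let $H_s$
be the image of $\alpha M\cap\Lambda$ in $\Lambda/\varpi\Lambda$. These
spaces shrink as $s$ grows, and $\dim H_s=\#\{i:t_i\geq s\}$.

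Order $\F_p^n$ lexicographically. The \emph{leading position} of a nonzero
vector is the first index in its support. Let $B_s\subset\F_p^n$ be the
set of leading positions of nonzero vectors in $H_s$. The sets $B_s$ are
nested, and $|B_s|=\dim H_s$ by Gaussian elimination. Hence
\[
    \varphi(x):=\max\{s:x\in B_s\},\qquad x\in\F_p^n,
\]
takes exactly the values $t_1,\ldots,t_d$, with multiplicity.

Suppose $x$ and $y$ differ only in digit $j$. Let $T$ act as
$|y_j\rangle\langle x_j|$ on qudit $j$ and as the identity elsewhere. Then
$T\Lambda\subset\Lambda$, and the one-qudit form of \eqref{eq:units} gives
$TM\subset p^{-1}M$. Therefore $TH_s\subset H_{s-1}$. The map $T$ deletes
the positions whose $j$-th digit is not $x_j$ and relabels the others
without changing their order. So it sends a vector with leading position
$x$ to one with leading position $y$. Thus $\varphi(y)\geq\varphi(x)-1$,
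and by symmetry $|\varphi(x)-\varphi(y)|\leq1$.

Let $\mu$ be the mean of $\varphi$. By McDiarmid's bounded-differences
inequality \cite{McD}, each of the events $\varphi>\mu+u$ and
$\varphi<\mu-u$ has uniform probability at most $e^{-2u^2/n}$. These are
the two assertions.
\end{proof}

Next we attach an invariant center to the Pauli orbit of an arbitrary
lattice. It is the largest maximizer of a supermodular function, as in the
construction of canonical filtrations \cite{Grayson}. We write $\E_P$ for
the average over $P\in\Pa$.

\begin{lemma}[Center of an orbit]\label{lem:center}
For every lattice $L$ and every $0<\delta<1$ there is an invariant lattice
$M$ such that
\[
    \nu_0(L,M)\leq\delta,
    \qquad
    \nu_s(M,L)\leq\frac1\delta\,\E_P\,\nu_s(PL,L)
    \quad\text{for all }s\in\R .
\]
\end{lemma}

\begin{proof}
Write $\len$ for the length of an $\Oo$-module. Define $\vol$ on lattices
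by $\vol\Lambda=0$ and $\vol M-\vol N=\len(M/N)$ for $N\subset M$. It is
$\Pa$-invariant, and
\[
    \vol(M+N)+\vol(M\cap N)=\vol M+\vol N .
\]
Consider the $\Pa$-invariant function
\begin{align*}
    \Phi(M)&:=\E_P\vol(M\cap PL)-\delta\vol M\\
    &\phantom{:}=(1-\delta)\vol L
      -\E_P\left[(1-\delta)\len\frac{PL}{M\cap PL}
         +\delta\len\frac{M}{M\cap PL}\right].
\end{align*}
By the second expression, any lower bound on $\Phi(M)$ confines $M$
between $\varpi^jL$ and $\varpi^{-j}L$ for some $j$. The residue field is
finite, so $\Phi$ attains its maximum, at finitely many lattices. The
inclusion $(M+N)\cap PL\supset(M\cap PL)+(N\cap PL)$ gives
\[
    \Phi(M+N)+\Phi(M\cap N)\geq\Phi(M)+\Phi(N).
\]
Hence the sum of all maximizers is a maximizer, and it is invariant. Call
it $M$.

Compare $M$ with $\varpi^{-1}M$. Invariance gives
$\nu_0(PL,M)=\nu_0(L,M)$, so
\[
    0\geq\Phi(\varpi^{-1}M)-\Phi(M)=d\,\nu_0(L,M)-d\delta .
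\]
This is the first inequality.

For the second we may assume $s=v(\alpha)$. Compare $M$ with
\[
    M'=\varpi M+(M\cap\alpha^{-1}L),
    \qquad \len(M/M')=d\,\nu_s(M,L).
\]
The module $(M\cap PL)/(M'\cap PL)$ is killed by $\varpi$, so its length
equals its number of generators. It is a quotient of
$(M\cap PL)/(M\cap PL\cap\alpha^{-1}L)$, which embeds in
$PL/(PL\cap\alpha^{-1}L)$. Its length is therefore at most
$d\,\nu_s(PL,L)$, and
\[
    0\geq\Phi(M')-\Phi(M)
      \geq-d\,\E_P\,\nu_s(PL,L)+d\delta\,\nu_s(M,L).\qedhere
\]
\end{proof}

The two lemmas combine into a bound that survives passage from one level
to the next with no loss.

\begin{theorem}[Gaussian tails]\label{thm:tails}
Let $\gamma=3-2\sqrt2$. For every $U\in\Sh_k$ and every $s\geq0$,
\[
    \nu_s(U\Lambda,\Lambda)\leq3e^{-\gamma s^2/n}.
\]
\end{theorem}

\begin{proof}
We induct on the level. At level one all exponents vanish. For the
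inductive step put $\epsilon=e^{-\gamma s^2/n}$. We may assume
$\epsilon<1/3$. With $L=U^{-1}\Lambda$, the inductive hypothesis gives
\[
    \nu_{\sqrt2s}(PL,L)=\nu_{\sqrt2s}(UPU^{-1}\Lambda,\Lambda)
       \leq3\epsilon^2 .
\]
Lemma~\ref{lem:center} with $\delta=2\epsilon$ produces an invariant $M$
with
\[
    \nu_0(L,M)\leq2\epsilon,\qquad \nu_{\sqrt2s}(M,L)\leq2\epsilon .
\]
Apply Lemma~\ref{lem:invariant} to $M$ with $u=(1-1/\sqrt2)s$. Then
$2u^2=\gamma s^2$, so both bounds in that lemma equal $\epsilon$. By
\eqref{eq:triangle},
\[
    \nu_{u+\mu}(L,\Lambda)\leq3\epsilon,
    \qquad
    \nu_{u-\mu+\sqrt2s}(\Lambda,L)\leq3\epsilon .
\]
By \eqref{eq:symmetric}, the pairs $(L,\Lambda)$ and $(\Lambda,L)$ both
have the same exponents as $U$. The two thresholds add up to
$2u+\sqrt2s=2s$, so one of them is at most $s$. Hence
$\nu_s(U\Lambda,\Lambda)\leq3\epsilon$.
\end{proof}

We will use this in the following form. Fix the constants
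\[
    \xi=0.47,\qquad \beta=\frac3{80},
    \qquad\text{so that}\qquad \gamma\xi^2>\beta>\frac1{27},
\]
and set $r=\lfloor3de^{-\beta n}\rfloor\geq1$.

\begin{corollary}[Low rank plus small]\label{cor:split}
For every $U\in\Sh_k$ we can write $dU=Y+R$, where $Y$ has entries in
$\Oo$ and rank at most $r$, and every entry of $R$ has $v$-adic absolute
value at most $d^{\xi-1}$.
\end{corollary}

\begin{proof}
Write $U=A\operatorname{diag}(\alpha_i)B$ with $A,B\in\mathrm{GL}_d(\Oo)$.
Let $Y$ be the part of $dU$ coming from the $\alpha_i$ with
$|\alpha_i|_v>d^{\xi}$. It is integral by
Proposition~\ref{prop:denominators}. Its rank is at most $r$ by
Theorem~\ref{thm:tails} with $s=\xi n$. The remaining $\alpha_i$ satisfy
$|d\alpha_i|_v\leq d^{\xi-1}$.
\end{proof}

\section{From \texorpdfstring{$p$}{p}-adic rank to polynomial relations}
\label{sec:determinant}

Regard the $d^2$ matrix entries as variables. For a set $S$ of matrix
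positions, let $U^S$ be the product of the entries of $U$ in those
positions. Call a set $J$ of positions \emph{free} if the $2^{|J|}$
functions $U\mapsto U^S$, $S\subset J$, are linearly independent on $\Sh$.

\begin{proposition}[Free sets are small]\label{prop:free}
There is an absolute constant $C_1$ such that every free set has at most
$C_1d^2e^{-\beta n}$ elements.
\end{proposition}

\begin{proof}
Let $J$ be free and nonempty, and put $D=|J|$ and $N=2^D$. Choose
$U_1,\ldots,U_N\in\Sh$ such that
\[
    \mathcal D:=\det\bigl(U_a^S\bigr)_{1\leq a\leq N,\ S\subset J}\neq0 .
\]
These gates lie in some $\Sh_k$. Let $K$ be a number field as in
Section~\ref{sec:arith}. We estimate $\mathcal D$ at every place of $K$,
using $\sum_{S\subset J}|S|=ND/2$.

At a finite place not above $p$, Proposition~\ref{prop:denominators} shows
that $\mathcal D$ is integral.

At an archimedean place each $U_a$ is unitary, by Lemma~\ref{lem:galois}.
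Multiply column $S$ by $\lambda^{|S|}$, where $\lambda^2=D/(2d)$. Row $a$
then has squared norm
\[
    \prod_{(x,y)\in J}\bigl(1+\lambda^2|(U_a)_{xy}|^2\bigr)
       \leq e^{\lambda^2d}=e^{D/2}.
\]
Hadamard's inequality yields
\begin{equation}\label{eq:arch}
    |\mathcal D|\leq\left(\frac{2ed}{D}\right)^{ND/4}.
\end{equation}

Now let $v$ lie above $p$, and put $\eta=10^{-3}$. Write $dU_a=Y_a+R_a$ as
in Corollary~\ref{cor:split}, and expand
\[
    (dU_a)^S=\sum_{T\subset S}Y_a^{S\setminus T}R_a^T=A_{a,S}+B_{a,S},
\]
where $A_{a,S}$ collects the terms with $|T|\leq(1-\eta)D/2$. The matrix
$A$ is integral at $v$, and
\[
    |B_{a,S}|_v\leq d^{-(1-\xi)(1-\eta)D/2}.
\]

We bound the rank of $A$. Factor each $Y_a$ as a $d\times r$ matrix times
an $r\times d$ matrix, and let $z_a\in K^{2rd}$ list the entries of the
two factors. Then $Y_a^{S\setminus T}$ is a polynomial in $z_a$ of degree
at most $2D$, with coefficients that do not depend on $a$. So every column
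of $A$ is a linear combination of the vectors
$\bigl(w(z_a)R_a^T\bigr)_{a\leq N}$, where $w$ is a monomial of degree at
most $2D$ and $T\subset J$ has $|T|\leq(1-\eta)D/2$. By Hoeffding's
inequality there are at most $Ne^{-\eta^2D/2}$ choices of $T$. For any
$y>0$, the number of choices of $w$ is
\[
    \binom{2rd+2D}{2rd}\leq(1+y)^{2D}(1+y^{-1})^{2rd}.
\]
Taking $y=\eta^2/8$ gives
\[
    \operatorname{rank}A\leq N\,(1+8\eta^{-2})^{2rd}\,e^{-\eta^2D/4}.
\]
Hence there is an absolute constant $C_0$ such that
$\operatorname{rank}A\leq\eta N$ whenever $D\geq C_0rd$. If $D<C_0rd$ the
proposition already holds, because $rd\leq3d^2e^{-\beta n}$. So assume
$D\geq C_0rd$.

Expand $\det(A+B)=d^{ND/2}\mathcal D$ multilinearly in the columns. Every
nonzero term takes at least $(1-\eta)N$ columns from $B$. Since
$|d|_v=d^{-1}$, the ultrametric inequality gives
\begin{equation}\label{eq:padic}
    |\mathcal D|_v\leq d^{\,[1-(1-\xi)(1-\eta)^2]ND/2}
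       \leq d^{(\xi+2\eta)ND/2}.
\end{equation}

The local degrees of $K$ sum to $[K:\Q]$ both over the archimedean places
and over the places above $p$. The product formula, with \eqref{eq:arch}
and \eqref{eq:padic}, therefore gives
\[
    1\leq\left(\frac{2e\,d^{1+2\xi+4\eta}}{D}\right)^{[K:\Q]ND/4}.
\]
Thus $D\leq2e\,d^{2-0.056}$. Finally,
$d^{-0.056}\leq2^{-0.056n}\leq e^{-\beta n}$.
\end{proof}

Let $h(m)$ be the dimension of the space of functions on $\Sh$ given by
complex polynomials of degree at most $m$ in the matrix entries. We pass
from free sets to $h(m)$ by the standard-monomial argument familiar from
proofs of the Sauer--Shelah lemma \cite{ARS}.

\begin{corollary}[Few polynomial functions]\label{cor:hilbert}
There is an absolute constant $C_2\geq1$ such that
\[
    h(m)\leq(2e)^m\qquad\text{for }m=\lceil C_2d^2e^{-n/27}\rceil .
\]
\end{corollary}

\begin{proof}
Fix a monomial order that refines degree. Call a monomial \emph{standard}
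if, as a function on $\Sh$, it is not a linear combination of smaller
monomials. Standard monomials are linearly independent on $\Sh$, and
exactly $h(m)$ of them have degree at most $m$. A multiple of a
nonstandard monomial is nonstandard. So the set of variables occurring in
a standard monomial is free, and it has at most $D_0=C_1d^2e^{-\beta n}$
elements.

There are $\binom mj\leq2^m$ monomials of degree at most $m$ that involve
exactly a given set of $j$ variables. With $y=e^{-\beta n}$,
\[
    h(m)\leq2^m\sum_{j\leq D_0}\binom{d^2}{j}
      \leq2^my^{-D_0}(1+y)^{d^2}
      \leq2^m\exp\!\bigl((C_1\beta n+1)d^2e^{-\beta n}\bigr).
\]
Since $\beta>1/27$, we can choose $C_2\geq1$ with
$(C_1\beta n+1)e^{-\beta n}\leq C_2e^{-n/27}$ for all $n$.
\end{proof}

\section{Proof of the main theorem and the one-qudit bound}
\label{sec:main}

We use the following consequence of H\"older's inequality twice. For a
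nonnegative random variable $X$,
\begin{equation}\label{eq:holder}
    (\E X)^2\geq\frac{(\E X^2)^3}{\E X^4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound, which we obtain by linearizing a supremum
on a tensor power, as in \cite{Barvinok}. Define the seminorm
\[
    \norm{A}_\Sh:=\sup_{V\in\Sh}|\Tr(V^\dagger A)|,
    \qquad\text{so that}\qquad
    F_\infty(U)=d^{-2}\norm{U}_\Sh^2 .
\]
Take $m$ from Corollary~\ref{cor:hilbert}. Give $M_d(\C)$ the
Hilbert--Schmidt inner product, and let $\Pi$ be the orthogonal projector
onto the span of $\{V^{\otimes m}:V\in\Sh\}$ in $M_d(\C)^{\otimes m}$.
This span consists of symmetric tensors and has dimension at most $h(m)$.
Since $V^{\otimes m}$ has squared norm $d^m$, Cauchy--Schwarz gives
\[
    \norm{A}_\Sh^{2m}\leq d^m\norm{\Pi A^{\otimes m}}^2 .
\]
Let $G$ have independent standard complex Gaussian entries. By Wick's
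formula, the second-moment operator of $G^{\otimes m}$ is $m!$ times the
projector onto symmetric tensors. Therefore
\begin{equation}\label{eq:gaussian}
    \E\norm{G}_\Sh^{2m}\leq d^m\,m!\,h(m).
\end{equation}

In the polar decomposition $G=U|G|$, the unitary $U$ is Haar distributed
and independent of $|G|$. By unitary invariance $\E|G|=aI$, where $a$ is
the mean of a uniformly chosen singular value $X$ of $G$. We have
$\E X^2=d$ and $\E X^4=2d^2$, so $a^2\geq d/2$ by \eqref{eq:holder}.
Since $\E[G\mid U]=aU$, Jensen's inequality and \eqref{eq:gaussian} give
\[
    \E F_\infty(U)^m
      \leq\frac{\E\norm{G}_\Sh^{2m}}{(ad)^{2m}}
      \leq\left(\frac{2}{d^2}\right)^mm!\,h(m)
      \leq\left(\frac{4em}{d^2}\right)^m .
\]
By Markov's inequality, $F_\infty(U)\leq4e^2m/d^2$ with probability at
least $1-e^{-m}$. As $d\leq m\leq2C_2d^2e^{-n/27}$, the upper bound
follows with $C=8e^2C_2$.

For the lower bound, fix any $U\in\U(d)$. Every diagonal gate whose
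entries are roots of unity of $p$-power order belongs to the hierarchy
\cite{CGK}, and the hierarchy is closed under Clifford multiplication
\cite{ZCC}. Its closure thus contains $Q^\dagger D$ for every Clifford $Q$
and every diagonal unitary $D$. Optimizing the phases of $D$ gives
\[
    \sqrt{F_\infty(U)}\geq\frac1d\sum_x|\langle x|QU|x\rangle| .
\]
Choose $Q$ uniformly from the Clifford group modulo phase. This group is a
unitary $2$-design \cite{GAE}, so each $X=|\langle x|QU|x\rangle|$ has the
Haar moments $\E X^2=1/d$ and $\E X^4=2/(d(d+1))$. Averaging and applying
\eqref{eq:holder}, we obtain
\[
    F_\infty(U)\geq\frac{d+1}{2d^2}.
\]
The statement about the radius follows from
$\pi/2-\rho_{p,n}=\arcsin\sqrt{f_{p,n}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qudit}]
The lower bound is the case $n=1$ of Theorem~\ref{thm:main}. For the upper
bound, put $\ell(U)=p^{-1}\sum_x|U_{xx}|$. Every one-qudit hierarchy gate
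is semi-Clifford \cite{ZCC,dSL1}, so
\[
    \sqrt{F_\infty(U)}\leq\max_{Q_1,Q_2\in\Cl_2}\ell(Q_1UQ_2).
\]
There are $p^3(p^2-1)$ Clifford gates modulo phase, and hence fewer than
$p^{10}$ pairs to consider. For Haar-random $U$, the variable $|U_{xx}|^2$
has the $\mathrm{Beta}(1,p-1)$ distribution, so
\[
    \E\,\ell(U)=\frac{\Gamma(3/2)\,\Gamma(p)}{\Gamma(p+1/2)}
       =\frac{\sqrt\pi}{2\sqrt p}+O(p^{-3/2}).
\]
A function on $\U(p)$ that is $L$-Lipschitz in the Hilbert--Schmidt norm
exceeds its Haar mean by $u$ with probability at most
$e^{-pu^2/(12L^2)}$ \cite{MM}. For $\ell$ we may take $L=p^{-1/2}$. With
$u=11\sqrt{\ln p}/p$ this probability is less than $p^{-10}$. By the union
bound, some $U$ has $\sqrt{F_\infty(U)}\leq\E\,\ell+u$. Squaring gives the
claim.
\end{proof}

\section{The single-qubit levels and the \texorpdfstring{$F_4$}{F4} chamber}
\label{sec:qubit}

As in \cite{TM}, identify $\SU(2)$ with the unit quaternions
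$u=u_0+u_1\mathbf i+u_2\mathbf j+u_3\mathbf k$. The normalized trace inner
product becomes the Euclidean one, and the Clifford group becomes the
binary octahedral group $2O$. For $k\geq2$ the classifications of
\cite{ZCC,CGK} give
\begin{equation}\label{eq:level}
    \Cl_k\cap\SU(2)=\bigl\{qe^{\theta P}:q\in2O,\
       P\in\{\mathbf i,\mathbf j,\mathbf k\},\
       \theta\in2^{-k}\pi\Z\bigr\}.
\end{equation}

The $48$ elements of $2O$ are the roots of the root system of type $F_4$,
scaled to unit length. Let $W$ be its Weyl group. It has order $1152$,
contains $-1$ and all signed permutations of coordinates, and has the
closed fundamental chamber
\[
    \mathcal K=\{u:u_1\geq u_2\geq u_3\geq0,\ u_0\geq u_1+u_2+u_3\}.
\]
We use three standard facts \cite[Sections~1.12 and~2.10]{Humphreys}.
Every $W$-orbit meets $\mathcal K$ exactly once. For $u,u'\in\mathcal K$,
the maximum of $\langle u,wu'\rangle$ over $w\in W$ is
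$\langle u,u'\rangle$. The stabilizer of $u\in\mathcal K$ is generated by
the reflections in the walls that contain it.

\begin{proposition}[Reduction to one edge]\label{prop:edge}
For $k\geq2$ the function $F_k$ is $W$-invariant. If
$u=(R\cos\phi,R\sin\phi,u_2,u_3)$ is a unit vector in $\mathcal K$, with
$R>0$ and $0\leq\phi\leq\pi/4$, then
\[
    F_k(u)=R^2\cos^2\Delta_k(\phi).
\]
\end{proposition}

\begin{proof}
The reflection in the hyperplane orthogonal to $q\in2O$ is
$u\mapsto-q\bar uq$. The set \eqref{eq:level} is closed under inversion
and under Clifford multiplication on both sides, so it is $W$-invariant.

Each of its points lies on an arc of length $\pi/4$ joining two elements
of $2O$, at a distance in $2^{-k}\pi\Z$ from either end. Two roots at
angle $\pi/4$ consist of one short root and one long root. An element of
$W$ moves the short end to $1$. A signed permutation of the last three
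coordinates then moves the long end to $(1+\mathbf i)/\sqrt2$. Hence
\eqref{eq:level} is the union of the $W$-orbits of the points
\[
    (\cos\theta,\sin\theta,0,0)\in\mathcal K,
    \qquad \theta\in2^{-k}\pi\Z\cap[0,\pi/4].
\]
The largest inner product of $u$ with such an orbit is
$R\cos(\phi-\theta)$. Maximizing over $\theta$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
Given $u_0$ and $u_1$, the chamber inequalities say that
$0\leq u_3\leq u_2\leq u_1$ and $u_2+u_3\leq u_0-u_1$. By convexity,
$u_2^2+u_3^2$ has its unique maximum on this polygon at
\[
    u_2=\min(u_1,u_0-u_1),\qquad u_3=\min(u_2,u_0-u_1-u_2).
\]
Put $\phi_1=\arctan\frac13$ and
$\phi_2=\arctan\frac12=\frac\pi4-\phi_1$. For fixed $\phi$, the largest
value of $R^{-2}=1+(u_2^2+u_3^2)/R^2$ is therefore
\[
    g(\phi)=
    \begin{cases}
      2-\cos2\phi, & 0\leq\phi\leq\phi_1,\\
      4-2\sqrt2\cos(2\phi-\pi/4), & \phi_1\leq\phi\leq\phi_2,\\
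      2-\sin2\phi, & \phi_2\leq\phi\leq\pi/4,
    \end{cases}
\]
and it is attained at exactly one point. Note that $g\leq6/5$, with
equality precisely at $\phi_1$ and $\phi_2$.

By Proposition~\ref{prop:edge}, it remains to maximize
\[
    \psi(\phi)=\ln g(\phi)-2\ln\cos\Delta_k(\phi).
\]
This function is symmetric about $\pi/8$, so we work on $[0,\pi/8]$. It is
continuous and piecewise smooth, and the derivative of its second term has
absolute value $2\tan\Delta_k(\phi)$. Since $k\geq3$, both $0$ and $\pi/8$
lie in $2^{-k}\pi\Z$.

For $0<\phi<\phi_1$ we have $\Delta_k(\phi)\leq\phi$ and
$\cos^2\phi\geq9/10$, so
\[
    (\ln g)'(\phi)=\frac{2\sin2\phi}{g(\phi)}
      \geq3\tan\phi>2\tan\Delta_k(\phi).
\]
For $\phi_1<\phi<\pi/8$ put $x=\pi/8-\phi$. Then $0<x<\phi_1$ and
$\Delta_k(\phi)\leq x$, so in the same way
\[
    -(\ln g)'(\phi)=\frac{4\sqrt2\sin2x}{g(\phi)}
      \geq3\tan x>2\tan\Delta_k(\phi).
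\]
Thus $\psi$ increases strictly up to $\phi_1$ and decreases strictly from
there to $\pi/8$. Its maxima on $[0,\pi/4]$ are $\phi_1$ and $\phi_2$, and
\[
    \boxed{\min_{U\in\SU(2)}F_k(U)=\frac56\cos^2\Delta_k(\phi_1)}.
\]

The corresponding points of $\mathcal K$ are
\[
    \frac{(3,1,1,1)}{\sqrt{12}}
    \qquad\text{and}\qquad
    \frac{(2,1,1,0)}{\sqrt6}.
\]
Each has a stabilizer of type $A_2\times A_1$, of order $12$. Their two
orbits contain $2\cdot1152/12=192$ points in all. Letting $k\to\infty$ in
Proposition~\ref{prop:edge} gives $F_\infty(u)=R^2$ on $\mathcal K$, which
is minimized at the same two points.
\end{proof}

\section{Conclusion}

Although the many-qudit Clifford hierarchy has no known normal form, its
recursive definition controls its gates $p$-adically, with bounds that do
not deteriorate as the level grows. That control shows that the worst-case
all-level fidelity is exponentially small in the number of qudits. For one
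qudit the worst case has order $1/p$, and for one qubit it is now known
exactly at every level.

The correct exponent remains open. Theorem~\ref{thm:qudit} suggests asking
whether $f_{p,n}=d^{-1+o(1)}$ for fixed $p$ as $n\to\infty$. Our upper
bound is also probabilistic, and it would be interesting to exhibit an
explicit family of gates whose all-level fidelity decays exponentially.

\end{document}
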